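\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of optimal condensation\\ for the Bose gas in a Neumann box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Boccato and Seiringer on bosons in a box with Neumann boundary conditions in the Gross--Pitaevskii regime. It yields the optimal bound on the condensate depletion and the ground state energy up to a logarithmic error. We write the energy as a constant plus two squares plus a small remainder. Positivity of the squares gives the lower bound. An explicit wave function, on which the first square vanishes, gives the upper bound.
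\end{abstract}

\tableofcontents

\section{Introduction and main results}

Consider $n$ bosons in a cube of side length $\ell$, interacting through a pair potential $\kappa V$. Here $\kappa>0$, and $V\geq 0$ is bounded, radial and supported in the ball of radius $R_0$. After rescaling the cube to $\Lambda=[-1/2,1/2]^3$, the Hamiltonian is
\begin{equation}\label{eq:H}
H_{n,\ell}=-\sum_{i=1}^n\Delta_i+\kappa\sum_{i<j}\ell^2V\big(\ell(x_i-x_j)\big),
\end{equation}
where $\Delta$ is the Neumann Laplacian. It acts on the space $L^2_s(\Lambda^n)$ of permutation symmetric functions, and its form domain consists of the symmetric functions in $H^1(\Lambda^n)$. We call its lowest eigenvalue $e_{n,\ell}$.

Let $f_0$ solve $(-\Delta+\frac\kappa2V)f_0=0$ on $\R^3$, with $f_0\to1$ at infinity, and let $\fa$ be the scattering length of $\kappa V$. We shall use the standard facts (see \cite[Appendix C]{LSSY})
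\begin{equation}\label{eq:scat}
0\leq f_0\leq1,\qquad \int_{\R^3}\kappa Vf_0=8\pi\fa,\qquad 1-f_0=\frac1{8\pi|\cdot|}*(\kappa Vf_0).
\end{equation}

Neumann boxes arise when a large system is divided into cells in order to bound its energy from below \cite{LY}. The case $n\sim\ell$ is the Gross--Pitaevskii regime. Bose--Einstein condensation in this regime was first shown in \cite{LS}. The optimal rate was obtained on the torus in \cite{BBCS1,BBCS4} and for trapped gases in \cite{NNRT}; see also \cite{H}. For the Neumann box it is due to Boccato and Seiringer \cite{BS}. The purpose of this paper is to give a short proof of their result, which we state as follows.

\begin{theorem}\label{thm}
There is a universal constant $c>0$ with the following property. Let $V$ be as above, and assume that $1\leq n\leq\ell$ and $\fa n/\ell\leq c$. Then
\begin{equation}\label{eq:energy}
\Big|e_{n,\ell}-4\pi\fa\frac{n^2}{\ell}\Big|\leq C\Big(\frac n\ell+\frac{n^2}{\ell^2}\ln\ell\Big).
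\end{equation}
Moreover, if $\psi\in L^2_s(\Lambda^n)$ is normalized and $\langle\psi,H_{n,\ell}\psi\rangle\leq e_{n,\ell}+\zeta$, then its one-particle density matrix $\gamma^{(1)}=\mathrm{tr}_{2,\dots,n}|\psi\rangle\langle\psi|$ satisfies
\begin{equation}\label{eq:bec}
1-\langle\ph_0,\gamma^{(1)}\ph_0\rangle\leq C\Big(\frac\zeta n+\frac1\ell\Big),
\end{equation}
where $\ph_0=1$ on $\Lambda$. The constant $C$ depends only on $R_0$ and on an upper bound for $\kappa\|V\|_\infty$.
\end{theorem}

\noindent\textit{Remarks.}
\begin{enumerate}
\item By \eqref{eq:scat}, $8\pi\fa\leq\kappa\|V\|_1$. For $\kappa\leq\min\{1,8\pi c/\|V\|_1\}$ the theorem therefore applies to all $n\leq\ell$, with $C$ depending only on $V$. This is \cite[Theorem 1.1]{BS}. Larger $\kappa$ are allowed if $n/\ell$ is correspondingly small.
\item Because of the logarithm, an energy estimate with the accuracy of \eqref{eq:energy} is not enough to deduce \eqref{eq:bec}. We shall prove that $e_{n,\ell}=\binom n2\mu+O(n/\ell)$ for an explicit two-body quantity $\mu$. The logarithm enters only when $\mu$ is compared with $8\pi\fa/\ell$.
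\end{enumerate}

The proof in \cite{BS} conjugates $H_{n,\ell}$ with a generalized Bogoliubov transformation and estimates the resulting terms one by one. The transformation is built from the two-particle Neumann ground state, for which pointwise bounds, including a gradient bound, have to be established. Later works treat the boundary differently. The authors of \cite{HHNST} symmetrize the scattering solution by reflections, for radially decreasing potentials, and again use unitary transformations. Chong, Liang and Nam \cite{CLN} combine techniques of \cite{NNRT} and \cite{HHNST} into a quick lower bound in the Neumann box. Their error has a square root in place of the logarithm, and they appeal to \cite{BS} for the sharper estimate. We know of no proof of the full statement other than the original one.

Our proof takes place in $L^2_s(\Lambda^n)$ and uses no unitary transformation, no cutoff and no diagonalization of a quadratic Hamiltonian. It rests on completing two squares, both of which have appeared before. The square for the interaction is that of Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT}, which was inspired by \cite{BFS,FS}. The square for the kinetic energy is a first-quantized, simplified version of the one introduced on the torus by Brooks \cite{Br} and used in \cite{BBCO}. We add two observations.

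First, the squares need not be built from the same function. We use the scattering solution on $\R^3$ in one, and the solution of a Neumann \emph{Poisson} equation in the other. The dangerous cross terms then cancel exactly, and the interacting two-body problem in the box never has to be solved. The two functions are compared by a short heat kernel estimate.

Second, the kinetic square vanishes identically on a sum over pairings of the particles. This wave function is the $n$-particle component of a pair state of the kind used in \cite{GA,ESY}. Its energy can be read off from the identity that gives the lower bound, without computing its norm.

\medskip
In Section \ref{sec:squares} we define the two squares and state the three propositions on which the proof is based. The two many-body propositions are proved in Section \ref{sec:analysis}, and Theorem \ref{thm} is deduced in Section \ref{sec:proof}. Appendix \ref{app} contains the two-body estimates.

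\section{Correlations and completed squares}\label{sec:squares}

Throughout, $C$ denotes constants with the dependence stated in Theorem \ref{thm}. For $n=1$ the theorem follows from the spectral gap of the Laplacian, so we assume $2\leq n\leq\ell$. We set
\[
v(x)=\kappa\ell^2V(\ell x),\qquad f(x)=f_0(\ell x),\qquad F=vf,\qquad \alpha=\int_{\R^3}F=\frac{8\pi\fa}{\ell}.
\]
Then
\begin{equation}\label{eq:v}
0\leq F\leq v\leq C\ell^2,\qquad \alpha\leq\|v\|_1\leq C\ell^{-1}.
\end{equation}
We also view $v$, $f$ and $F$ as functions of $(x,y)\in\Lambda^2$, evaluated at $x-y$, and we write $\iint$ for integration over $\Lambda^2$.

Let $P=|\ph_0\rangle\langle\ph_0|$ and $Q=1-P$. Let $\ph_p$, $p\in\pi\{0,1,2,\dots\}^3$, be the orthonormal basis of products of cosines. It satisfies $-\Delta\ph_p=p^2\ph_p$ and $|\ph_p|\leq\sqrt8$. In particular $-\Delta\geq\pi^2Q$.

We describe correlations in the box by the kernel
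\begin{equation}\label{eq:w}
w=\sum_{p,p'\neq0}\frac{\langle\ph_p\otimes\ph_{p'},F\rangle}{p^2+p'^2}\,\ph_p\otimes\ph_{p'} .
\end{equation}
It is real and symmetric, and has mean zero in each variable. It lies in the domain of the Neumann Laplacian on $\Lambda^2$ and solves
\begin{equation}\label{eq:poisson}
-(\Delta_x+\Delta_y)w=(Q\otimes Q)F=F(x-y)-h(x)-h(y)-m,
\end{equation}
where
\[
m=\iint F,\qquad h(x)=\int_\Lambda F(x-y)\,dy-m .
\]
Note that $\int_\Lambda h=0$. Testing \eqref{eq:poisson} with $w$ gives
\begin{equation}\label{eq:Fw}
2\iint|\nabla_xw|^2=\iint Fw .
\end{equation}
Finally, we define the mismatch between $1-f$ and $w$, and the energy per pair, by
\begin{equation}\label{eq:mu}
s=1-f-w,\qquad \mu=m+\iint Fs=2m-\iint F(f+w).
\end{equation}

\begin{prop}\label{prop:w}
The following bounds hold.
\begin{itemize}
\item[i)] There is a universal constant $K_0\geq1$ such that $\|w(x,\cdot)\|_2\leq K_0\alpha$ for all $x\in\Lambda$. Moreover, the integral operator with kernel $w$ satisfies $\|\nabla(wu)\|_2\leq\alpha\|u\|_2$ for all $u\in L^2(\Lambda)$.
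\item[ii)] We have $\iint vs^2\leq C\ell^{-2}$.
\item[iii)] We have $\|h\|_2^2\leq C\ell^{-3}$, $\mu\leq2\alpha$ and $|\mu-\alpha|\leq C\ell^{-2}\ln(1+\ell)$. In particular $|\mu|\leq C\ell^{-1}$.
\end{itemize}
\end{prop}

The proof is given in Appendix \ref{app}. We now fix the constant in Theorem \ref{thm} to be $c=(32\pi K_0)^{-1}$, so that
\begin{equation}\label{eq:eps}
\eps:=n\alpha\quad\text{satisfies}\quad \eps\leq K_0\eps\leq\frac14,\qquad \eps^2\leq C\frac n\ell .
\end{equation}

We turn to the $n$-body problem. Indices indicate the variables on which a function depends or an operator acts; for example, $w_{ij}=w(x_i,x_j)$ and $P_i$ is the average over $x_i$. The one exception is the abbreviation
\[
\psi_{ij}=P_iP_j\psi
\]
for a wave function $\psi$, which does \emph{not} depend on $x_i$ and $x_j$. Since $|\Lambda|=1$, norms are unaffected by such absent variables. The number of excitations is $\cN_+=\sum_iQ_i$. For symmetric $\psi\in H^1(\Lambda^n)$ we define the two squares
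\begin{equation}\label{eq:AB}
\cA(\psi)=\sum_{i}\Big\|\nabla_i\Big(\psi+\sum_{j\neq i}w_{ij}\psi_{ij}\Big)\Big\|^2,\qquad
\cB(\psi)=\sum_{i<j}\big\|v_{ij}^{1/2}(\psi-f_{ij}\psi_{ij})\big\|^2 .
\end{equation}

\begin{prop}\label{prop:main}
Let $\psi\in H^1(\Lambda^n)$ be symmetric and normalized, and let $\nu=\langle\psi,\cN_+\psi\rangle$. Under the assumptions of Theorem \ref{thm},
\begin{equation}\label{eq:id}
\langle\psi,H_{n,\ell}\psi\rangle=\binom n2\mu+\cA(\psi)+\cB(\psi)+\cE(\psi),
\end{equation}
where
\begin{equation}\label{eq:E}
-2\nu-C\frac n\ell\leq\cE(\psi)\leq C\nu+C\frac n\ell .
\end{equation}
Furthermore,
\begin{equation}\label{eq:gap}
\cA(\psi)\geq4\nu-C\frac n\ell .
\end{equation}
\end{prop}

\begin{prop}\label{prop:trial}
Under the assumptions of Theorem \ref{thm}, there is a symmetric, normalized $\Psi\in H^1(\Lambda^n)$ with
\[
\cA(\Psi)=0,\qquad \langle\Psi,\cN_+\Psi\rangle+\cB(\Psi)\leq C\frac n\ell .
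\]
\end{prop}

\section{Analysis of the two squares}\label{sec:analysis}

\subsection{Exciting one particle}

All the sums that we need to estimate have the following form.

\begin{lemma}\label{lm:b}
Let $\phi\in L^2_s(\Lambda^k)$, and let $g\in L^2(\Lambda)$ be real with $\int g=0$. Then $b(g)\phi:=\sum_{j=1}^kg(x_j)P_j\phi$ is symmetric and
\begin{equation}\label{eq:b0}
\|b(g)\phi\|^2=k\|g\|_2^2\|P_1\phi\|^2+k(k-1)\Big\|\int_\Lambda g(x_2)\,P_1\phi\,dx_2\Big\|^2 ,
\end{equation}
the last term being absent for $k=1$. Consequently,
\begin{equation}\label{eq:b1}
\|b(g)\phi\|^2\leq k\|g\|_2^2\,\langle\phi,(1+\cN_+)\phi\rangle,\qquad \|b(g)\phi\|\leq k\|g\|_2\|\phi\| .
\end{equation}
\end{lemma}

\begin{proof}
Expand the square. The $k$ diagonal terms give the first term in \eqref{eq:b0}. Write $P_1\phi=\chi(x_2,X)$ with $X=(x_3,\dots,x_k)$. By symmetry $P_2\phi=\chi(x_1,X)$, and each of the $k(k-1)$ other terms equals
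\[
\int g(x_1)\overline{\chi(x_2,X)}\,g(x_2)\chi(x_1,X)\,dx_1dx_2dX=\int\Big|\int g(y)\chi(y,X)\,dy\Big|^2dX .
\]
This proves \eqref{eq:b0}. Since $\int g=0$, we may replace $P_1\phi$ by $Q_2P_1\phi$ in the last term of \eqref{eq:b0}. That term is therefore at most $k(k-1)\|g\|_2^2\|Q_2\phi\|^2$. The bounds \eqref{eq:b1} follow from $k\|Q_2\phi\|^2=\langle\phi,\cN_+\phi\rangle$ and from $\|Q_2\phi\|\leq\|\phi\|$, respectively.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\begin{proof}
We first expand $\cB$. Since $vf=F$ and $\psi_{ij}$ does not depend on $x_i,x_j$,
\begin{equation}\label{eq:Bexp}
\cB(\psi)=\sum_{i<j}\langle\psi,v_{ij}\psi\rangle-2\re\sum_{i<j}\langle\psi,F_{ij}\psi_{ij}\rangle+\binom n2\|\psi_{12}\|^2\iint Ff .
\end{equation}
In $\cA$ we group the cross terms with indices $(i,j)$ and $(j,i)$, and apply the weak form of \eqref{eq:poisson} in the variables $x_i,x_j$. No boundary terms appear, because $w$ satisfies Neumann conditions. We obtain
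\begin{equation}\label{eq:Aexp}
\cA(\psi)=\sum_i\|\nabla_i\psi\|^2+2\re\sum_{i<j}\big\langle\psi,(F_{ij}-h_i-h_j-m)\psi_{ij}\big\rangle+n\Big\|\sum_{j\geq2}(\nabla_1w_{1j})\psi_{1j}\Big\|^2 .
\end{equation}
For fixed $x_1$, we evaluate the last sum by \eqref{eq:b0}. Here $\phi=P_1\psi$ is a function of $k=n-1$ variables, and $g$ is a component of $\nabla_1w(x_1,\cdot)$. Integrating over $x_1$ and using \eqref{eq:Fw}, we see that the last term in \eqref{eq:Aexp} equals
\[
\binom n2\|\psi_{12}\|^2\iint Fw+\cR,\qquad
\cR=n(n-1)(n-2)\Big\|\nabla_1\int_\Lambda w(x_1,x_3)\psi_{12}\,dx_3\Big\|^2 ,
\]
with $\cR=0$ if $n=2$.

We now add \eqref{eq:Bexp} and \eqref{eq:Aexp}. The terms $\langle\psi,F_{ij}\psi_{ij}\rangle$ cancel. With $\langle\psi,\psi_{ij}\rangle=\|\psi_{12}\|^2$ and the definition \eqref{eq:mu} of $\mu$, we arrive at \eqref{eq:id}, where $\cE=\cL-\cR-\mu\cD$ and
\[
\cL=2n(n-1)\re\langle\psi,h(x_1)\psi_{12}\rangle,\qquad \cD=\binom n2\big(1-\|\psi_{12}\|^2\big).
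\]

We estimate the three terms with Proposition \ref{prop:w} and $\|Q_i\psi\|^2=\nu/n$. Since $\int h=0$, we may replace $\psi$ by $Q_1\psi$ on the left of the inner product in $\cL$. Hence
\[
|\cL|\leq2n^{3/2}\|h\|_2\,\nu^{1/2}\leq\nu+n^3\|h\|_2^2\leq\nu+C\frac n\ell .
\]
Since $w$ has mean zero in each variable, we may replace $\psi_{12}$ by $Q_3\psi_{12}$ in $\cR$. Hence
\[
0\leq\cR\leq n^3\alpha^2\|Q_3\psi\|^2=\eps^2\nu .
\]
Finally, $0\leq1-P_1P_2\leq Q_1+Q_2$ gives $0\leq\cD\leq n\nu$. As $-C/\ell\leq\mu\leq2\alpha$, it follows that
\[
-C\nu\leq\mu\cD\leq2\eps\nu .
\]
Because $2\eps+\eps^2\leq1$, these three bounds imply \eqref{eq:E}.

To prove \eqref{eq:gap}, let $\xi=\sum_{j\geq2}w_{1j}\psi_{1j}$, so that $Q_1\xi=\xi$. For fixed $x_1$ we have $\xi=b(w(x_1,\cdot))P_1\psi$, and the first bound in \eqref{eq:b1} gives $\|\xi\|^2\leq nK_0^2\alpha^2(1+\nu)$. The spectral gap then yields
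\[
\cA(\psi)\geq\pi^2n\|Q_1\psi+\xi\|^2\geq\frac{\pi^2}2\nu-\pi^2n\|\xi\|^2\geq\frac{\pi^2}2\nu-\pi^2K_0^2\eps^2(1+\nu).
\]
By \eqref{eq:eps} and $\pi^2(\frac12-\frac1{16})>4$, this proves \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trial}}

\begin{proof}
We take
\begin{equation}\label{eq:Psi}
\Psi=Z^{-1}\sum_M\prod_{\{i,j\}\in M}(-w_{ij}),
\end{equation}
where $M$ runs over all collections of disjoint pairs in $\{1,\dots,n\}$, and the empty collection contributes $1$. The sum is symmetric. It belongs to $H^1(\Lambda^n)$, since the factors in each product depend on different variables. The average $P_i$ removes the terms in which $i$ is paired and leaves the others unchanged. In particular the sum has integral $1$, so we can choose $Z>0$ such that $\|\Psi\|=1$.

Sorting the terms in \eqref{eq:Psi} by the partner of $i$, we find
\[
\Psi=P_i\Psi-\sum_{j\neq i}w_{ij}\Psi_{ij}.
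\]
Since $\nabla_iP_i\Psi=0$, this shows that $\cA(\Psi)=0$. Now \eqref{eq:gap} gives
\begin{equation}\label{eq:NPsi}
\langle\Psi,\cN_+\Psi\rangle\leq C\frac n\ell\leq C .
\end{equation}

To estimate $\cB(\Psi)$, we sort instead by the partners of $1$ and $2$:
\[
\Psi=(1-w_{12})\Psi_{12}-\sum_{j\geq3}(w_{1j}+w_{2j})P_j\Psi_{12}+\sum_{\substack{j,k\geq3\\ j\neq k}}w_{1j}w_{2k}P_jP_k\Psi_{12}.
\]
Let $b_x=b(w(x,\cdot))$, acting on the variables $x_3,\dots,x_n$. The double sum equals $b_{x_1}b_{x_2}\Psi_{12}$, because the terms $j=k$ of this product contain $P_jw_{2j}P_j=0$. Therefore
\begin{equation}\label{eq:Psi12}
\Psi-f_{12}\Psi_{12}=s_{12}\Psi_{12}-b_{x_1}\Psi_{12}-b_{x_2}\Psi_{12}+b_{x_1}b_{x_2}\Psi_{12}.
\end{equation}
Fix $x_1,x_2$ and take norms in the remaining variables. By \eqref{eq:b1}, Proposition \ref{prop:w}\,i) and \eqref{eq:NPsi}, we have for every $x$
\[
\|b_x\Psi_{12}\|^2\leq nK_0^2\alpha^2\langle\Psi,(1+\cN_+)\Psi\rangle\leq C\frac n{\ell^2}.
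\]
Also by \eqref{eq:b1}, the norm of $b_x$ on symmetric functions is at most $K_0\eps\leq1$. The norm of \eqref{eq:Psi12} is thus at most $|s(x_1,x_2)|+Cn^{1/2}/\ell$. With Proposition \ref{prop:w}\,ii) and \eqref{eq:v} we conclude that
\[
\cB(\Psi)\leq Cn^2\iint v\Big(s^2+\frac n{\ell^2}\Big)\leq C\Big(\frac{n^2}{\ell^2}+\frac{n^3}{\ell^3}\Big)\leq C\frac n\ell . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\begin{proof}
Since $\cB\geq0$, Proposition \ref{prop:main} gives the operator bound
\begin{equation}\label{eq:low}
H_{n,\ell}\geq\binom n2\mu+2\cN_+-C\frac n\ell .
\end{equation}
Applied to the state $\Psi$ of Proposition \ref{prop:trial}, it gives
\begin{equation}\label{eq:up}
e_{n,\ell}\leq\binom n2\mu+C\frac n\ell .
\end{equation}
Hence $|e_{n,\ell}-\binom n2\mu|\leq Cn/\ell$. By Proposition \ref{prop:w}\,iii),
\[
\Big|\binom n2\mu-4\pi\fa\frac{n^2}\ell\Big|\leq\frac{n\alpha}2+\frac{n^2}2|\mu-\alpha|\leq C\Big(\frac n\ell+\frac{n^2}{\ell^2}\ln(1+\ell)\Big).
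\]
Since $\ell\geq2$, we have $\ln(1+\ell)\leq2\ln\ell$, and \eqref{eq:energy} follows.

If $\langle\psi,H_{n,\ell}\psi\rangle\leq e_{n,\ell}+\zeta$, then \eqref{eq:low} and \eqref{eq:up} imply $2\langle\psi,\cN_+\psi\rangle\leq\zeta+Cn/\ell$. This proves \eqref{eq:bec}, because $1-\langle\ph_0,\gamma^{(1)}\ph_0\rangle=n^{-1}\langle\psi,\cN_+\psi\rangle$.
\end{proof}

\appendix
\section{The two-body kernel in the Neumann box}\label{app}

In this appendix we prove Proposition \ref{prop:w}. The letter $K$ denotes universal constants, and $d(x)$ is the distance from $x\in\Lambda$ to $\partial\Lambda$. Let
\[
g_t^x(z)=(4\pi t)^{-3/2}e^{-|x-z|^2/4t},\qquad k_t^x(z)=\sum_pe^{-tp^2}\ph_p(x)\ph_p(z)
\]
be the heat kernel on $\R^3$ and the Neumann heat kernel on $\Lambda$. Then $q_t^x=k_t^x-\ph_0$ is the kernel of $Qe^{t\Delta}$. Functions on $\Lambda$ are extended by zero to $\R^3$.

\begin{lemma}\label{lm:heat}
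For $x\in\Lambda$ and $t>0$, the functions $g_t^x$ and $q_t^x$ have $L^1$ norm at most $2$ and $L^2$ norm at most $Kt^{-3/4}$. For $t\leq1$, moreover,
\begin{equation}\label{eq:heat}
\|g_t^x-q_t^x\|_2\leq Kd(x)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By the method of images, $k_t^x$ is the restriction to $\Lambda$ of the sum of $g_t^{x'}$ over all mirror images $x'$ of $x$, including $x$ itself. Hence $k_t^x\geq g_t^x>0$ on $\Lambda$. As $\int k_t^x=\int g_t^x=1$, the $L^1$ bounds follow. There are at most $Kr^3$ momenta with $0<|p|\leq r$, so
\[
|q_t^x|\leq8\sum_{p\neq0}e^{-tp^2}\leq Kt^{-3/2}.
\]
Since also $g_t^x\leq t^{-3/2}$, the $L^2$ bounds follow from $\|\cdot\|_2^2\leq\|\cdot\|_1\|\cdot\|_\infty$.

Using again that $k_t^x\geq g_t^x$ on $\Lambda$ and that both have integral one, we get
\[
\|g_t^x-k_t^x\|_1=2\int_{\R^3\setminus\Lambda}g_t^x\leq2\int_{\R^3}\frac{|z-x|^3}{d(x)^3}\,g_t^x(z)\,dz\leq K\frac{t^{3/2}}{d(x)^3}.
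\]
For $t\leq1$ we have $\|g_t^x-k_t^x\|_\infty\leq Kt^{-3/2}$, and thus $\|g_t^x-k_t^x\|_2\leq Kd(x)^{-3/2}$. This gives \eqref{eq:heat}, since $\|\ph_0\|_2=1\leq d(x)^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:w}]
We start from the representations
\begin{equation}\label{eq:rep}
w(x,y)=\int_0^\infty\langle q_t^x,F*q_t^y\rangle\,dt,\qquad 1-f(x-y)=\int_0^\infty\langle g_t^x,F*g_t^y\rangle\,dt .
\end{equation}
The first is \eqref{eq:w}, with $(p^2+p'^2)^{-1}=\int_0^\infty e^{-t(p^2+p'^2)}dt$. The second follows from \eqref{eq:scat} and $\int_0^\infty g_{2t}^0(z)\,dt=(8\pi|z|)^{-1}$. Convolution with $F$ has norm at most $\|F\|_\infty$ from $L^1$ to $L^\infty$, and at most $\alpha$ on $L^2$. By Lemma \ref{lm:heat} and \eqref{eq:v}, both integrands are therefore bounded in absolute value by
\begin{equation}\label{eq:crude}
C\min\{\ell^2,\ell^{-1}t^{-3/2}\}.
\end{equation}
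In particular the integrals converge uniformly, and \eqref{eq:rep} defines $w$ at every point.

For point i), let $u\in L^2(\Lambda)$, and let $u_t$ be the restriction of $F*(Qe^{t\Delta}u)$ to $\Lambda$. Then
\[
wu=\int_0^\infty Qe^{t\Delta}u_t\,dt,\qquad \|u_t\|_2\leq\alpha e^{-\pi^2t}\|u\|_2 .
\]
With $\|q_t^x\|_2\leq Kt^{-3/4}$ and $\|\nabla e^{t\Delta}\|=\sup_p|p|e^{-tp^2}\leq t^{-1/2}$ we obtain
\[
|(wu)(x)|\leq K\alpha\|u\|_2\int_0^\infty t^{-3/4}e^{-\pi^2t}dt,\qquad
\|\nabla(wu)\|_2\leq\alpha\|u\|_2\int_0^\infty t^{-1/2}e^{-\pi^2t}dt .
\]
The first integral is finite and the second equals $\pi^{-1/2}<1$. This proves i).

For point ii), we write $s(x,y)=\int_0^\infty D_t\,dt$, where by \eqref{eq:rep}
\[
D_t=\langle g_t^x-q_t^x,F*g_t^y\rangle+\langle q_t^x,F*(g_t^y-q_t^y)\rangle .
\]
Integrating \eqref{eq:crude}, with a split at $t=\ell^{-2}$, shows that $|s|\leq C$. Next let $\delta=\min\{d(x),d(y)\}$. For $t\leq\delta^2$, Lemma \ref{lm:heat} gives $|D_t|\leq K\alpha\,\delta^{-3/2}t^{-3/4}$. For $t\geq\delta^2$ we use \eqref{eq:crude}. Each range contributes at most $C(\ell\delta)^{-1}$ to the integral. Altogether,
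\begin{equation}\label{eq:s}
|s(x,y)|\leq C\big(\sigma(x)+\sigma(y)\big),\qquad \sigma(x)=\frac1{1+\ell d(x)} .
\end{equation}
Treating the six faces of $\Lambda$ separately, we have $\int_\Lambda\sigma^j\leq6\int_0^1(1+\ell r)^{-j}dr$. This is at most $6\ell^{-1}\ln(1+\ell)$ for $j=1$, and at most $6\ell^{-1}$ for $j=2$. Hence \eqref{eq:s} and \eqref{eq:v} imply
\begin{equation}\label{eq:sint}
\iint vs^2\leq C\|v\|_1\int_\Lambda\sigma^2\leq\frac C{\ell^2},\qquad
\iint F|s|\leq C\alpha\int_\Lambda\sigma\leq C\frac{\ln(1+\ell)}{\ell^2}.
\end{equation}
The first of these bounds is ii).

For point iii), consider $\eta(x)=\alpha-\int_\Lambda F(x-y)\,dy$. It takes values in $[0,\alpha]$ and vanishes outside the layer $\{d(x)<R_0/\ell\}$, whose volume is at most $6R_0/\ell$. Since $h=-Q\eta$ and $\alpha-m=\int_\Lambda\eta$, we get
\[
\|h\|_2^2\leq\frac{6R_0\alpha^2}\ell\leq\frac C{\ell^3},\qquad 0\leq\alpha-m\leq\frac{6R_0\alpha}\ell\leq\frac C{\ell^2}.
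\]
Together with \eqref{eq:mu} and \eqref{eq:sint}, this gives the bound on $|\mu-\alpha|$. Finally, $\iint Ff\geq0$, and $\iint Fw\geq0$ by \eqref{eq:Fw}. Hence $\mu\leq2m\leq2\alpha$.
\end{proof}

\end{document}
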